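\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\mathop{\mathrm{cap}}}
\newcommand{\hm}{\mathop{\mathrm{hm}}\nolimits}
\let\phi=\varphi

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the interlacement limit\\
for late points on the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Comets, Popov and Vachkovskaia proved that the set left uncovered by simple
random walk on the two-dimensional torus, at a multiple of the cover time and
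conditioned to contain the origin, converges locally to the vacant set of
two-dimensional random interlacements. We give a short, self-contained proof.
It rests on one martingale, built from the Green function of the torus, and on
the leading eigenvector of the killed walk. No excursions, Doob transforms or
mixing estimates are needed.
\\[.3cm]\textbf{Keywords:} random interlacements, late points, capacity,
Green function, quasi-stationary distribution
\\[.3cm]\textbf{AMS 2020 subject classifications:}
Primary 60G50. Secondary 60J10, 60K35.
\end{abstract}

\section{Introduction}
\label{s_intro}

We first describe the theorem in words, and then the origins of the method.

\subsection{Late points and two-dimensional random interlacements}

Simple random walk needs about $\frac4\pi n^2\ln^2 n$ steps to cover the torus
$\Z^2_n=\Z^2/n\Z^2$, see~\cite{DPRZ04}. The sites still unvisited at a fixed
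fraction of this time, called late points, form clusters~\cite{DPRZ06}. To
describe the neighbourhood of a late point, Comets, Popov and
Vachkovskaia~\cite{CPV16} introduced a planar version of Sznitman's random
interlacements~\cite{Szn10}. Its vacant set~$\V^\alpha$ at level $\alpha>0$
contains the origin, and its law is determined by
\begin{equation}
\label{eq_vacant}
 \IP[A\subset\V^\alpha]=\exp\big(-\pi\alpha\capa(A)\big)
 \quad\text{for finite $A\subset\Z^2$ with $0\in A$}.
\end{equation}
Another construction of this model is given in~\cite{R19}. Theorem~2.6
of~\cite{CPV16} states that~$\V^\alpha$ is the local limit of the uncovered
set at time $\frac{4\alpha}{\pi}n^2\ln^2 n$, given that the origin is
uncovered. This is the theorem that we reprove.

The original proof represents the conditioned walk as a time-inhomogeneous
Doob transform and cuts it into excursions across an annulus. It needs a
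regularity estimate for the transform, sharp hitting estimates for a single
excursion, and a concentration bound from~\cite{DPRZ06} for the number of
excursions. Here we do not study the conditioned walk at all. We compute the
numerator and the denominator of the conditional probability separately, each
up to a factor $1+o(1)$.

\subsection{Hitting times and quasi-stationarity}

Comparing the stationary walk with the walk started from a quasi-stationary
distribution is a classical idea, see Aldous and Brown~\cite{AB92}. So is
expressing mean hitting times through the Green function, see Chapter~2
of~\cite{AF}. For $d\geq3$, Windisch~\cite{W08} obtained the interlacement
limit on the torus from an exponential approximation of hitting times. In two
dimensions the bound of~\cite{AB92} just fails to suffice: it determines the
inverse decay rate of the survival probability up to $O(n^2)$, and the
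capacity contributes a term of exactly that order.

Two recent works, both in continuous time, are the closest to ours.
Berestycki, Hermon and Teyssier~\cite{BHT26} refined the Aldous--Brown bound
for general reversible chains, using interlacing of eigenvalues and, on
transitive graphs, volume growth estimates. On~$\Z^2_n$ their relative error
is $O(\ln^{-2}n)$, which is the precision that was missing. Zhou~\cite{Z26},
in Chapter~I of a work on the limit law of the cover time, studies the killed
eigenvalue and avoidance probabilities with the same Green function as ours.
The standard bounds (ii) and~(iii) of Lemma~\ref{l_green} also appear there.
In the continuum, expansions in inverse powers of a logarithm for the
eigenvalue of a planar domain with a small hole are well known, see
e.g.~\cite{WHK93}.

We therefore claim no priority for the eigenvalue asymptotics as such. Our
contribution is a direct route to the theorem, which uses none of the results
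just mentioned and has two steps. First, averaging the Green function over the
harmonic measure of~$A$ gives a function that is almost constant on~$A$, so
optional stopping produces $\capa(A)$ at once. Second, the Laplacian of the
leading eigenvector has a known sign on and off~$A$. This gives its
$\ell^1$-norm exactly, and shows that the eigenvector is nearly constant.

\medskip

\textbf{Organisation of the paper}: Section~\ref{s_results} contains the
definitions and the statement. The Green function and the martingale are
treated in Section~\ref{s_aux}, and the theorem is proved in
Section~\ref{s_proofs}.

\section{Definitions and results}
\label{s_results}

\subsection{Potential kernel and capacity}

Let $(S_k,k\geq0)$ be simple random walk on~$\Z^2$, with law~$P_x$ and
expectation~$E_x$ when $S_0=x$. Put $\tau(A)=\inf\{k\geq0:S_k\in A\}$, and
write $\|\cdot\|$ for the Euclidean norm. Besides recurrence, we use two
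textbook facts about this walk.
\begin{itemize}
\item The series defining the potential kernel,
\[
 a(x)=\sum_{k\geq0}\big(P_0[S_k=0]-P_x[S_k=0]\big),
\]
converges. The function~$a$ is even and harmonic on $\Z^2\setminus\{0\}$, and
$a(x)-\frac2\pi\ln\|x\|$ has a finite limit as $\|x\|\to\infty$
\cite[Section~4.4]{LL10}.
\item For finite nonempty~$A$, the harmonic measure
\[
 \hm_A(y)=\lim_{\|z\|\to\infty}P_z[S_{\tau(A)}=y]
\]
exists and is a probability measure on~$A$ \cite[Proposition~6.6.1]{LL10}.
\end{itemize}
The capacity of a finite set $A\ni0$ is
$\capa(A)=\sum_{y\in A}\hm_A(y)a(y)$, so that $\capa(\{0\})=0$. It is well
known that any point of~$A$ can play the role of the origin here. We include
the argument.

\begin{lem}
\label{l_cap}
If $A$ is finite and $0,x\in A$, then $\sum_{y\in A}\hm_A(y)a(x-y)=\capa(A)$.
\end{lem}

\begin{proof}
The function $u(z)=a(x-z)-a(z)$ is harmonic off~$A$ and tends to~$0$ at
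infinity, so it is bounded. By recurrence and optional stopping,
$u(z)=E_z u(S_{\tau(A)})$. Letting $\|z\|\to\infty$ gives
$\sum_y\hm_A(y)u(y)=0$.
\end{proof}

\subsection{Random walk on the torus and its uncovered set}

Let $(X_k,k\geq0)$ be discrete-time simple random walk on~$\Z^2_n$, with~$X_0$
uniform under~$\IP$. Let $\Upsilon_n:\Z^2\to\Z^2_n$ be reduction modulo~$n$,
and set
\[
 U^{(n)}_t=\Z^2_n\setminus\{X_k:0\leq k\leq t\},
 \qquad t_\alpha=\frac{4\alpha}{\pi}n^2\ln^2n.
\]

\begin{theo}[{\cite[Theorem~2.6]{CPV16}}]
\label{t_main}
For every $\alpha>0$ and every finite set $A\subset\Z^2$ containing the origin,
\begin{equation}
\label{eq_main}
 \lim_{n\to\infty}\IP\big[\Upsilon_nA\subset U^{(n)}_{t_\alpha}
 \,\big|\,0\in U^{(n)}_{t_\alpha}\big]=\exp\big(-\pi\alpha\capa(A)\big).
\end{equation}
\end{theo}

By~\eqref{eq_vacant} and inclusion--exclusion, this says that the conditional
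law of $\Upsilon_n^{-1}U^{(n)}_{t_\alpha}$ converges to the law of~$\V^\alpha$
in every finite window.

The reason for~\eqref{eq_main} is the following. The time needed to reach~$A$
is nearly geometric with mean $n^2(L_n-\capa(A))$, where
$L_n\sim\frac2\pi\ln n$ does not depend on~$A$. Hence the probability of
avoiding~$A$ is about
\[
 \exp\Big(-\frac{t_\alpha}{n^2(L_n-\capa(A))}\Big)
 \approx\exp\Big(-\frac{t_\alpha}{n^2L_n}\Big)\exp\big(-\pi\alpha\capa(A)\big),
\]
and the conditioning cancels the first factor.

\section{Auxiliary estimates}
\label{s_aux}

From now on $\alpha$ and $A\ni0$ are fixed, and constants in $O(\cdot)$ may
depend on them. We take~$n$ so large that $\Upsilon_n$ is injective on~$A$ and
some edge of the torus is disjoint from~$\Upsilon_nA$. We identify~$A$
with~$\Upsilon_nA$ and put $T=\inf\{k\geq0:X_k\in A\}$. This time has finite
mean from every starting point, since~$X$ is a finite irreducible chain.

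Let $\sP$ be the transition matrix of~$X$ and $\one$ the constant
function~$1$. For real functions on~$\Z^2_n$, write
\[
 \langle f,h\rangle=\frac1{n^2}\sum_xf(x)h(x),\quad
 \|f\|_2=\langle f,f\rangle^{1/2},\quad
 (f*h)(x)=\sum_yf(x-y)h(y).
\]
A \emph{density} is a function $f\geq0$ with $\langle f,\one\rangle=1$. We use
$\IP_f$ and~$\IE_f$ for the walk with initial law $n^{-2}f$; thus
$\IP=\IP_\one$.

\subsection{The Green function of the torus}

Let $\psi(\xi)=1-\frac12(\cos\xi_1+\cos\xi_2)
=\sin^2\frac{\xi_1}{2}+\sin^2\frac{\xi_2}{2}$. On $[-\pi,\pi]^2$ we have
\begin{equation}
\label{eq_psi}
 \psi(\xi)\geq\pi^{-2}\|\xi\|^2,\qquad
 \psi(\xi)=\tfrac14\|\xi\|^2+O(\|\xi\|^4).
\end{equation}
For $k\in\Z^2\cap(-\frac n2,\frac n2]^2$ put $\xi^k=2\pi k/n$. The characters
$x\mapsto e^{i\xi^k\cdot x}$ are orthonormal eigenfunctions of $I-\sP$, with
eigenvalues~$\psi(\xi^k)$. Define
\[
 g(x)=\frac1{n^2}\sum_{k\neq0}\frac{e^{i\xi^k\cdot x}}{\psi(\xi^k)},
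 \qquad L_n=g(0).
\]
The function $g$ is real, by the symmetry $k\mapsto-k$ modulo~$n$.

\begin{lem}
\label{l_green}
There is an absolute constant~$C$ such that the following hold.
\begin{itemize}
\item[(i)] For every $h:\Z^2_n\to\mathbb R$, the function $g*h$ has mean zero,
and
\[
 (I-\sP)(g*h)=g*\big((I-\sP)h\big)=h-\langle h,\one\rangle\one.
\]
\item[(ii)] $\|g\|_2\leq C$, and so $\|g*h\|_2\leq C\sum_y|h(y)|$ for
every~$h$.
\item[(iii)] $L_n=\frac2\pi\ln n+O(1)$.
\item[(iv)] For fixed $x\in\Z^2$, we have $L_n-g(x)\to a(x)$ as $n\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Convolution with~$g$ kills the constants and divides the $k$th character
by~$\psi(\xi^k)$ for $k\neq0$. This is~(i).

By Parseval's identity and~\eqref{eq_psi},
\[
 \|g\|_2^2=\sum_{k\neq0}\big(n^2\psi(\xi^k)\big)^{-2}
 \leq\frac1{16}\sum_{k\in\Z^2\setminus\{0\}}\|k\|^{-4}<\infty.
\]
The rest of~(ii) is the triangle inequality.

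Next, \eqref{eq_psi} gives $1/\psi(\xi)=4\|\xi\|^{-2}+O(1)$. So
$L_n=\pi^{-2}\sum_{k\neq0}\|k\|^{-2}+O(1)$, and comparison with an integral
shows that this sum is $2\pi\ln n+O(1)$. This proves~(iii).

Finally, $F(\xi)=(1-\cos(\xi\cdot x))/\psi(\xi)$ is bounded and continuous on
$[-\pi,\pi]^2\setminus\{0\}$, and $L_n-g(x)=n^{-2}\sum_{k\neq0}F(\xi^k)$ is a
Riemann sum for $(2\pi)^{-2}\int_{[-\pi,\pi]^2}F$. This limit is~$a(x)$.
Indeed, by Fourier inversion the first~$m$ terms of the series for~$a(x)$ add
up to $(2\pi)^{-2}\int F\,(1-(1-\psi)^m)$, and dominated convergence applies.
\end{proof}

\subsection{Mean entrance times}

\begin{lem}
\label{l_mean}
There is a sequence $\eps_n\to0$ such that, for every density~$f$,
\[
 \big|n^{-2}\IE_fT-\big(L_n-\capa(A)\big)\big|\leq\eps_n+C\|f-\one\|_2.
\]
\end{lem}

\begin{proof}
Let $w=g*\hm_A$. By Lemma~\ref{l_green}~(i), $\sP w-w=n^{-2}$ off~$A$. So
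$w(X_{k\wedge T})-n^{-2}(k\wedge T)$ is a martingale, and optional stopping
gives
\[
 n^{-2}\IE_fT=\IE_fw(X_T)-\langle f,w\rangle.
\]
Put $\eps_n=\max_{x,y\in A}|L_n-g(x-y)-a(x-y)|$, which tends to~$0$ by
Lemma~\ref{l_green}~(iv). By Lemma~\ref{l_cap}, $w$ is within~$\eps_n$ of
$L_n-\capa(A)$ at every point of~$A$, in particular at~$X_T$. Moreover, $w$
has mean zero and $\|w\|_2\leq C$, so
$|\langle f,w\rangle|=|\langle f-\one,w\rangle|\leq C\|f-\one\|_2$.
\end{proof}

\section{Proof of the main result}
\label{s_proofs}

\subsection{The killed walk}

From a quasi-stationary density the time~$T$ is exactly geometric. We show
that this density is close to~$\one$, so that Lemma~\ref{l_mean} identifies
the parameter.

\begin{prop}
\label{p_tail}
There is $\lambda=\lambda_n(A)\in(0,1)$ such that
\begin{equation}
\label{eq_lambda}
 \frac1{n^2(1-\lambda)}=L_n-\capa(A)+o(1)
\end{equation}
and, uniformly over integers $t\geq1$,
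\begin{equation}
\label{eq_tail}
 \IP[T>t]=\big(1+O(1/\ln n)\big)\lambda^t.
\end{equation}
\end{prop}

\begin{proof}
Let $\sQ(x,y)=\sP(x,y)$ if $x,y\notin A$, and $\sQ(x,y)=0$ otherwise. Then
$\IP_f[T>t]=\langle f,\sQ^t\one\rangle$ for $t\geq1$. The matrix~$\sQ$ is
symmetric and nonzero, so its operator norm is
$\lambda=\max_{\|f\|_2=1}|\langle f,\sQ f\rangle|>0$. Its entries are
nonnegative, so the maximum is attained at a nonnegative function, which is
then an eigenvector with eigenvalue~$\lambda$. Rescale it to a density~$\phi$.
Since $\phi=\lambda^{-1}\sQ\phi$ vanishes on~$A$, for all $t\geq0$ we have
\[
 \IP_\phi[T>t]=\lambda^t,\qquad \IP[T>t]\leq\lambda^t.
\]
Summing over~$t$ shows that $\lambda<1$ and
\begin{equation}
\label{eq_means}
 \IE T\leq\frac1{1-\lambda}=\IE_\phi T.
\end{equation}
Lemma~\ref{l_mean} with $f=\one$ gives $\IE T\sim\frac2\pi n^2\ln n$, and
therefore $n^2(1-\lambda)=O(1/\ln n)$.

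Now consider $h=(I-\sP)\phi$, whose values sum to zero. On~$A$ we have
$h=-\sP\phi\leq0$. Off~$A$ we have $h=(1-\lambda)\phi\geq0$, and these values
sum to $n^2(1-\lambda)$. Hence $\sum_y|h(y)|=2n^2(1-\lambda)$. As
$\phi-\one=g*h$, Lemma~\ref{l_green}~(ii) gives
\begin{equation}
\label{eq_flat}
 \|\phi-\one\|_2\leq2Cn^2(1-\lambda)=O(1/\ln n).
\end{equation}
Lemma~\ref{l_mean} with $f=\phi$, together with~\eqref{eq_means}
and~\eqref{eq_flat}, proves~\eqref{eq_lambda}. Finally, \eqref{eq_tail}
follows from~\eqref{eq_flat} and the Cauchy--Schwarz inequality:
\[
 \big|\IP[T>t]-\lambda^t\big|=\big|\langle\one-\phi,\sQ^t\one\rangle\big|
 \leq\|\phi-\one\|_2\,\lambda^t. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t_main}}

Since $L_n\to\infty$, relation~\eqref{eq_lambda} can be rewritten as
\[
 n^2(1-\lambda)=\frac1{L_n}+\frac{\capa(A)+o(1)}{L_n^2}.
\]
In particular $\ln\lambda=-(1-\lambda)+O(n^{-4})$, so
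$\lfloor t_\alpha\rfloor\ln\lambda=-t_\alpha(1-\lambda)+o(1)$. Also,
$t_\alpha/(n^2L_n^2)\to\pi\alpha$ by Lemma~\ref{l_green}~(iii).
Thus~\eqref{eq_tail} with $t=\lfloor t_\alpha\rfloor$ gives
\begin{equation}
\label{eq_final}
 \IP\big[\Upsilon_nA\subset U^{(n)}_{t_\alpha}\big]
 =\exp\Big(-\frac{t_\alpha}{n^2L_n}-\pi\alpha\capa(A)+o(1)\Big).
\end{equation}
This holds for every finite set containing the origin, including~$\{0\}$,
whose capacity is~$0$. Dividing~\eqref{eq_final} for~$A$ by~\eqref{eq_final}
for~$\{0\}$ gives~\eqref{eq_main}. \qed

\begin{rem}
\upshape
\begin{enumerate}
\item We used neither aperiodicity of~$X$ nor uniqueness of~$\phi$. So the
proof covers even~$n$, and sets~$A$ with disconnected complement, without
change.
\item The proof also gives a rate. The function~$F$ in the proof of
Lemma~\ref{l_green} satisfies $\|\nabla F(\xi)\|=O(1/\|\xi\|)$ on
$[-\frac{3\pi}2,\frac{3\pi}2]^2\setminus\{0\}$. Hence, for $k\neq0$, it
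oscillates by $O(1/\|k\|)$ on the square of side $2\pi/n$ centred at~$\xi^k$,
and summing over~$k$ gives $\eps_n=O(1/n)$. The errors in~\eqref{eq_lambda},
\eqref{eq_final} and~\eqref{eq_main} are then all $O(1/\ln n)$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB92} D.~Aldous, M.~Brown (1992)
Inequalities for rare events in time-reversible Markov chains~I.
In: \textit{Stochastic Inequalities}, IMS Lecture Notes Monogr.\ Ser.\
\textbf{22}, 1--16.

\bibitem{AF} D.~Aldous, J.~A.~Fill (2002)
\textit{Reversible Markov Chains and Random Walks on Graphs}.
Unfinished monograph, recompiled 2014.

\bibitem{BHT26} N.~Berestycki, J.~Hermon, L.~Teyssier (2026)
Stationary hitting times on vertex-transitive graphs. arXiv:2601.03864.

\bibitem{CPV16} F.~Comets, S.~Popov, M.~Vachkovskaia (2016)
Two-dimensional random interlacements and late points for random walks.
\textit{Comm.\ Math.\ Phys.} \textbf{343}, 129--164. arXiv:1502.03470.

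\bibitem{DPRZ04} A.~Dembo, Y.~Peres, J.~Rosen, O.~Zeitouni (2004)
Cover times for Brownian motion and random walks in two dimensions.
\textit{Ann.\ of Math.} \textbf{160}, 433--464.

\bibitem{DPRZ06} A.~Dembo, Y.~Peres, J.~Rosen, O.~Zeitouni (2006)
Late points for random walks in two dimensions.
\textit{Ann.\ Probab.} \textbf{34}, 219--263.

\bibitem{LL10} G.~Lawler, V.~Limic (2010)
\textit{Random Walk: A Modern Introduction}. Cambridge University Press.

\bibitem{R19} P.-F.~Rodriguez (2019)
On pinned fields, interlacements, and random walk on $(\Z/N\Z)^2$.
\textit{Probab.\ Theory Related Fields} \textbf{173}, 1265--1299.

\bibitem{Szn10} A.-S.~Sznitman (2010)
Vacant set of random interlacements and percolation.
\textit{Ann.\ of Math.} \textbf{171}, 2039--2087.

\bibitem{WHK93} M.~J.~Ward, W.~D.~Henshaw, J.~B.~Keller (1993)
Summing logarithmic expansions for singularly perturbed eigenvalue problems.
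\textit{SIAM J.\ Appl.\ Math.} \textbf{53}, 799--828.

\bibitem{W08} D.~Windisch (2008)
Random walk on a discrete torus and random interlacements.
\textit{Electron.\ Commun.\ Probab.} \textbf{13}, 140--150.

\bibitem{Z26} Y.~Zhou (2026)
A limit law for the cover time of the two-dimensional discrete torus.
arXiv:2610.01852.

\end{thebibliography}

\end{document}
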